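\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}

\title{A note on generically stable types and the groups they generate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove (Theorem \ref{main}, Corollary \ref{solvable}) that in a solvable group definable in an $NIP$ theory, every generically stable type $q$ generates a generically stable subgroup: the convolution powers of $q^{-1}q$ converge to its generic type, and reach it in finitely many steps if the dp-rank is finite. This is a version of Zilber's indecomposability theorem, and it fails for $\SL_2$ over a valued field. We deduce (Corollary \ref{directed}) that the generically stable subgroups of a solvable $NIP$ group form a directed family. We also show (Corollary \ref{derived}) that in any generically stable group of finite dp-rank the derived subgroup is type-definable and has finite commutator width.
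\end{abstract}

\section{Introduction and preliminaries}

Stable group theory has two basic tools: generic types, which describe a group that is already given, and generation theorems, which produce groups from types. The first has been carried over to $NIP$ groups having a generically stable invariant measure. In particular Hrushovski, Pillay and Simon \cite{HPS} showed that their generics are characterized by forking, as in the stable case. This note is about the second tool.

In finite Morley rank, Zilber's theorem \cite{Zilber} says that indecomposable sets containing the identity generate a connected definable group in finitely many steps. In any stable theory, if $q$ is a stationary type in a group then the powers of $q^{-1}q$ converge to the generic type of a connected type-definable subgroup (Newelski \cite{Newelski}). The natural question in an $NIP$ theory is whether this holds for generically stable $q$. Hrushovski and Rideau-Kikuchi \cite[Lemma 5.1]{HRK} obtained such a statement for abelian groups under a finite weight hypothesis, as part of their structure theory of metastable groups. We prove it for all solvable groups, with no hypothesis on weight or rank. For connected algebraic groups over an algebraically closed valued field of characteristic $0$, solvability is also necessary (Remark \ref{sl2}).

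A complementary problem is to show that a generically stable type or measure which is \emph{assumed} to be idempotent comes from a subgroup. This was done by Chernikov, Gannon and Krupi\'nski \cite{CGK} for abelian groups, by Hoffmann \cite{Hoffmann} for virtually solvable groups, and by Chernikov \cite{Chernikov} for all $NIP$ groups. Here the issue is to produce an idempotent, and we do not use those theorems. However Lemma \ref{sandwich} is a finite version of the identity $p\,a\,p=p$ for idempotents which appears in those papers (see \cite[Remark 2.22]{CGK}), and its proof is a weight argument of the kind used there and in \cite{HRK}. The main new step is Proposition \ref{lift}. It passes through an abelian normal subgroup by coupling two generically stable lifts of the generic type of the quotient.

Throughout, $T$ is $NIP$, $\monster$ is a monster model (with imaginaries), $M$ is a small model, and $G$ is a $\emptyset$-definable group. A global type is \emph{generically stable over} $M$ if it is definable over $M$ and finitely satisfiable in $M$. For the following see \cite[Section 3]{HP} and \cite[Chapter 2]{Simon}.

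\begin{fact}\label{gs}
(i) If $p$ is generically stable over $M$, then $p$ is the only global $M$-invariant extension of $p|M$, and $p\otimes\tau=\tau\otimes p$ for every invariant type $\tau$.

(ii) The types generically stable over $M$ are closed under $\otimes$ and under images by $M$-definable maps.

(iii) For each $\psi(x,y)$ there is $k$ such that, along any infinite totally indiscernible sequence, each instance of $\psi$ has constant truth value with at most $k$ exceptions. The generically stable types are exactly the average types of such sequences.
\end{fact}

\begin{lemma}\label{order}
Let $p_1,\dots,p_n$ be generically stable over $M$, and let $\tau$ be $M$-invariant. Suppose that $z_i\models p_i|Mz_{<i}$ for $i\le m$, that $c\models\tau|Mz_{\le m}$, and that $z_i\models p_i|Mcz_{<i}$ for $i>m$. Then $(z_1,\dots,z_n)$ realizes $p_1\otimes\dots\otimes p_n$ over $Mc$.
\end{lemma}
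\begin{proof}
As $p_1\otimes\dots\otimes p_m$ commutes with $\tau$, the tuple $z_{\le m}$ realizes it over $Mc$. The remaining $z_i$ are generic by assumption.
\end{proof}

For generically stable types $p,p'$ in $G$, we write $pp'$ for the image of $p\otimes p'$ under multiplication, $p^n$ for the corresponding powers, and $p^{-1}$ for the image of $p$ under inversion. Elements of $G$ are identified with realized types, so $gp$ is a translate of $p$. This product is associative, and in computing it the factors can be realized in any order.

A type-definable subgroup $H$ of $G$ is \emph{generically stable} if some generically stable type $p$ concentrates on $H$ and satisfies $hp=p$ for all $h\in H$ (see \cite{PT}). Then $p^{-1}$ is right invariant, so $p=p^{-1}p=p^{-1}$. In the same way $p$ is unique. We call it the \emph{generic type} $p_H$. Any $h\in H$ equals $(hg)g^{-1}$ with $g$ and $hg$ generic. Hence $H$ is contained in every type-definable subgroup on which $p_H$ concentrates.

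Call a formula \emph{two-sided} if it has the form $\phi(x;y,u,v)=\phi_0(uxv,y)$, where $x,u,v$ range over $G$ and $\phi_0\in L$. Every definable subset of $G$ is an instance of a two-sided formula. For a set $\Delta$ of two-sided formulas, write $p\equiv_\Delta p'$ if $p$ and $p'$ contain the same instances of formulas of $\Delta$. This relation is preserved by multiplication on either side by a generically stable type, because we can realize that factor first. Therefore
$$\Stab_\Delta(p)=\{g\in G: gp\equiv_\Delta p\}$$
is a subgroup, and $\Stab_\Delta(p)\subseteq\Stab_\Delta(pp')$. If $p$ is generically stable over $M$ then this subgroup is type-definable over $M$, and it is $M$-definable when $\Delta$ is a single formula $\phi$. We say that $p_n$ \emph{converges} to $p$ if for each two-sided $\phi$ we have $p_n\equiv_\phi p$ for all large $n$.

\begin{defi}
Let $q$ be a generically stable type in $G$ and $H$ a generically stable subgroup. We say that $q$ \emph{generates} $H$ if $(q^{-1}q)^n$ converges to $p_H$. It generates $H$ \emph{in $n$ steps} if $(q^{-1}q)^n=p_H$.
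\end{defi}

\begin{lemma}\label{criterion}
Let $q$ be generically stable over $M$ and let $r=q^{-1}q$.

(i) Let $p$ be generically stable over $M$. If $ap\equiv_\Delta rp$ for all $a\models r|M$, then $r$ concentrates on $\Stab_\Delta(p)$.

(ii) The type $q$ generates a generically stable group $H$ if and only if for each two-sided $\phi$ there is $n$ such that $r$ concentrates on $\Stab_\phi(r^n)$. For any such $n$ we have $r^n\equiv_\phi p_H$.

(iii) In that case $H$ is an intersection of $M$-definable subgroups. It is the smallest type-definable subgroup on which $r$ concentrates, or equivalently, on a left coset of which $q$ concentrates.

(iv) If $q$ generates $H$ in $n$ steps, then $H=X^{2n}$, where $X$ is the set of realizations of $r|M$.
\end{lemma}
\begin{proof}
(i) Let $c_1,c_2,c_3$ be a Morley sequence in $q$ over $M$. Then $a=c_1^{-1}c_2$, $a'=c_1^{-1}c_3$ and $a^{-1}a'=c_2^{-1}c_3$ all realize $r|M$. Since $ap\equiv_\Delta a'p$, we have $a^{-1}a'\in\Stab_\Delta(p)$, and this group is type-definable over $M$.

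(ii) If $r$ concentrates on $\Stab_\phi(r^n)$ then $r^{n+1}\equiv_\phi r^n$, and so $r^m\equiv_\phi r^n$ for all $m\geq n$. If this happens for every $\phi$, the $r^n$ converge to a type $p$ which is definable over $M$ and finitely satisfiable in $M$. Moreover $r$ concentrates on $H=\bigcap_\phi\Stab_\phi(p)$. Hence so does each $r^n$, and so does $p$. Thus $H$ is generically stable and $p=p_H$.

Conversely suppose that $r^n$ converges to $p_H$. Then $rp_H=p_H$, so $r$ concentrates on $H$. For large $n$ we have $H\subseteq\Stab_\phi(p_H)=\Stab_\phi(r^n)$.

(iii) The first statement was just seen. If $r$ concentrates on a type-definable subgroup $K$, then so does $p_H$, so $H\subseteq K$. Finally $r$ concentrates on $K$ if and only if $q$ concentrates on $cK$, for $c$ realizing $q$ over $M$ and the parameters of $K$.

(iv) We have $X=X^{-1}\subseteq H$, and each realization of $p_H|M$ lies in $X^n$. Every element of $H$ is a quotient of two such realizations.
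\end{proof}

The next definition lets us treat $NIP$ and finite dp-rank together.

\begin{defi}
A set $\Delta$ of two-sided formulas has \emph{width} $\le w$ if, whenever $I_0,\dots,I_w$ are mutually indiscernible sequences and $g\in G$, there is $i$ such that for each $\phi\in\Delta$ (whose parameters are of the sort of $I_i$) the truth value of $\phi(g,b)$ is constant for $b\in I_i$.
\end{defi}

A single formula $\phi$ has finite width. Indeed if $\phi(g,y)$ takes both values on each $I_i$, then by mutual indiscernibility any choice of one term from each sequence is shattered, and $NIP$ bounds $w$. If $G$ has finite dp-rank $d$, then the set of all two-sided formulas has width $\le d$, by the definition of dp-rank \cite[Chapter 4]{Simon}.

Finally we need a compactness property, which is a form of the pro-definability of the space of generically stable types \cite{HL}. Call a condition on a generically stable type $p$ in $G$ \emph{elementary over} $M$ if there is a formula over $M$ which, for every totally indiscernible sequence $I$ in $G$, holds of an initial segment of $I$ exactly when the average type of $I$ satisfies the condition.

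By Fact \ref{gs}(iii), ``$\psi(x,b)\in p$'' is expressed by a majority vote over the first $2k+1$ terms of $I$, for all $b$. We can substitute such formulas into one another. So let $P,P'$ be products whose factors are $p$, $p^{-1}$ or fixed types generically stable over $M$, or let them be images of such products in an $M$-definable quotient of $G$. Then ``$P\equiv_\phi P'$'' and ``$P$ concentrates on $\Stab_\phi(P')$'' are elementary. So is ``$r$ concentrates on $\{a: pap\equiv_\phi prp\}$'', for a fixed $r$ generically stable over $M$.

\begin{lemma}\label{limit}
Let $(p_n)_{n<\omega}$ be generically stable types in $G$ and $\mathcal U$ an ultrafilter on $\omega$. There is a generically stable type $s$ in $G$ which satisfies a condition elementary over $M$ if and only if $p_n$ satisfies it for $\mathcal U$-almost all $n$.
\end{lemma}
\begin{proof}
Write $p_n$ as the average type of a totally indiscernible sequence $I_n$ indexed by $\omega$. Let $I$ realize $\lim_{\mathcal U}\tp(I_n/M)$. Then $I$ is totally indiscernible, and we take $s$ to be its average type.
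\end{proof}

\section{Main result}

\begin{thm}\label{main}
Let $N$ be a definable solvable normal subgroup of $G$, and let $q$ be a generically stable type in $G$. Suppose that the image of $q$ in $G/N$ generates a generically stable group. Then $q$ generates a generically stable group.

Moreover, if $G$ has finite dp-rank $d$ and the image generates in $m$ steps, then $q$ generates in $n$ steps, where $n$ depends only on $m$, $d$ and the derived length of $N$.
\end{thm}

We begin with a lemma valid in any group. It says that a factor in the middle of a long product cannot be detected.

\begin{lemma}\label{sandwich}
Let $r$ be generically stable over $M$, and let $\Delta$ have width $\le w$. Then $r^war^w\equiv_\Delta r^{2w+1}$ for all $a\models r|M$.
\end{lemma}
\begin{proof}
It is enough to find $i\le w$ with $r^iar^{w-i}\equiv_\Delta r^{w+1}$, since we can then multiply by $r^{w-i}$ on the left and $r^i$ on the right. Suppose there is none. For each $i$ choose $\phi_i\in\Delta$ and $b_i$ such that $\phi_i(x,b_i)$ lies in exactly one of $r^iar^{w-i}$ and $r^{w+1}$. Let $\tau_i$ be a global coheir of $\tp(ab_i/M)$. Its restriction to the first variable is $r$, by Fact \ref{gs}(i).

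Choose $(a_{ij},b_{ij})$ for $i\le w$ and $j<\omega$ in lexicographic order, each realizing $\tau_i$ over $M$ and the earlier choices. The rows of this array are mutually indiscernible. Put $g=a_{00}a_{10}\cdots a_{w0}$. By Lemma \ref{order}, $g$ realizes $r^ia_{i0}r^{w-i}$ over $Ma_{i0}b_{i0}$, and it realizes $r^{w+1}$ over $Mb_{i1}$. So for every $i$ the formulas $\phi_i(g,b_{i0})$ and $\phi_i(g,b_{i1})$ have different truth values. This contradicts the bound on the width.
\end{proof}

\begin{lemma}\label{conj}
Let $\sigma$ be generically stable over $M$ and concentrate on an $M$-definable abelian subgroup $A$ of $G$. Let $\beta\models\sigma|M$. Then $\beta$ belongs to every definable subgroup $D\le A$ on which $\sigma$ concentrates, whatever the parameters of $D$.
\end{lemma}
\begin{proof}
Let $D$ be an instance of a two-sided formula $\psi$ of width $\le w$. As $A$ is abelian, Lemma \ref{sandwich} gives $\beta\sigma^{2w}\equiv_\psi\sigma^{2w+1}$. Both $\sigma^{2w}$ and $\sigma^{2w+1}$ concentrate on $D$. Hence $\beta\sigma^{2w}$ does too, and $\beta\in D$.
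\end{proof}

\begin{prop}\label{lift}
Let $A$ be an $M$-definable abelian normal subgroup of $G$, and denote images in $G/A$ by a bar. Let $q$ and $s$ be generically stable over $M$, and put $r=q^{-1}q$. Assume that

(a) $\bar s$ is the generic type of a generically stable subgroup $\bar H$ of $G/A$, and $\bar r$ concentrates on $\bar H$;

(b) $sas=srs$ for all $a\models r|M$.

\noindent
Let $\Delta$ have width $\le w$, and let $k=4w+1$. Then $r$ concentrates on $\Stab_\Delta(s(srs)^k)$.
\end{prop}
\begin{proof}
Put $\pi=(srs)^k$. Fix $a\models r|M$ and a small model $M'\supseteq Ma$. By Lemma \ref{criterion}(i) it is enough to prove that
\begin{equation}\label{goal}
as\pi\equiv_\Delta rs\pi.
\end{equation}
Let $s_0=rs$ and $s_1=as$. These types are generically stable over $M'$. The group $\bar H$ is the stabilizer of $\bar s$, so it is type-definable over $M$ and contains $\bar a$. By (a) and (b),
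$$\bar s_0=\bar s_1=\bar s\qquad\text{and}\qquad ss_0=ss_1=srs.$$
By the first equality, for any small $B\supseteq M'$ there are $x^0\models s_0|B$ and $x^1\models s_1|B$ with the same image in $G/A$.

Fix such a pair over $M'$ and put $\alpha=x^1(x^0)^{-1}\in A$. As $A$ is abelian, $G/A$ acts on it by conjugation. We write $\bar u\cdot\alpha=u\alpha u^{-1}$ for this action.

\medskip\noindent
\emph{Claim 1.} If $\bar u\models\bar s|M'x^0x^1$, then $\beta=\bar u\cdot\alpha$ lies in $\Stab_\Delta(\pi)$.

\smallskip\noindent
\emph{Proof.} Suppose not. Then there are $\phi\in\Delta$, a tuple $b$ and a truth value $\epsilon$ such that ``$\phi(x,b)\in\pi$'' has value $\epsilon$ and ``$\phi(\beta x,b)\in\pi$'' has the opposite value.

Let $\theta_0$ be a global coheir of $\tp(x^0x^1/M')$. The type $\bar s\otimes\theta_0$ is a global coheir of $\tp(\bar ux^0x^1/M')$, so it extends to a global coheir $\theta$ of $\tp(\bar ux^0x^1b/M')$. In any realization of $\theta$ over a small $B\supseteq M'$, the coordinates corresponding to $x^0$ and $x^1$ realize $s_0|B$ and $s_1|B$, by Fact \ref{gs}(i). The coordinate corresponding to $\bar u$ realizes $\bar s$ over $B$ together with these two.

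Put $B_0=M'$ and $\bar v_0=1$. For $j=1,\dots,k$ in turn, given a small set $B_{j-1}$ and $\bar v_{j-1}\in\bar H\cap B_{j-1}$, choose
$$e'_j\models\theta|B_{j-1}\qquad\text{and then}\qquad e_j=(\bar u_j,x_j^0,x_j^1,b_j)\models\theta|B_{j-1}e'_j.$$
Since $\bar s$ is $\bar H$-invariant, $\bar v_{j-1}^{-1}\bar u_j$ realizes $\bar s$ over $B_{j-1}e'_jx_j^0x_j^1$. So we can choose
$$y_j\models s|B_{j-1}e'_jx_j^0x_j^1\qquad\text{with}\qquad \bar y_j=\bar v_{j-1}^{-1}\bar u_j.$$
Put $\bar v_j=\bar u_j\bar x_j^0=\bar u_j\bar x_j^1\in\bar H$, and let $B_j=B_{j-1}e'_je_jy_j\bar v_j$. Let $\beta_j$ be obtained from $e_j$ as $\beta$ was from $(\bar u,x^0,x^1)$. Let $\beta_j'$ and $b'_j$ be the corresponding objects for $e'_j$.

For $J\subseteq\{1,\dots,k\}$, with characteristic function also written $J$, let
$$g_J=y_1x_1^{J(1)}\,y_2x_2^{J(2)}\cdots y_kx_k^{J(k)}.$$
The initial segment of this product which ends with $y_j$ has image $\bar u_j$, whatever $J$ is. Therefore
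\begin{equation}\label{flip}
g_{J\cup\{j\}}=\beta_j\,g_J\qquad\text{for } j\notin J.
\end{equation}
Both $y_ix_i^0$ and $y_ix_i^1$ realize $srs$ over $B_{i-1}e'_i$. So by Lemma \ref{order}, $g_J\models\pi|M'e'_j$ for all $J$ and $j$. As $\pi$ is $M'$-invariant, $\phi(g_J,b'_j)$ has value $\epsilon$, and $\phi(\beta'_jg_J,b'_j)$ has the opposite value.

Now $e'_1,e_1,\dots,e'_k,e_k$ is a Morley sequence in $\theta$ over $M'$. Extend it to an $M'$-indiscernible sequence indexed by $\mathbb Q$, and choose $k$ disjoint open intervals, the $j$th containing $e'_j$ and $e_j$. These intervals are mutually indiscernible over $M'$. Also $\phi(\beta x,b)$ is an instance of $\phi$, whose parameter is a definable function of $(\beta,b)$. So the bound on the width gives, for each $J$:

\smallskip
(1) $\phi(g_J,b_j)$ has value $\epsilon$ for all but at most $w$ indices $j$;

(2) $\phi(\beta_jg_J,b_j)$ has the opposite value for all but at most $w$ indices $j$.

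\smallskip\noindent
There are $k2^{k-1}$ pairs $(J,j)$ with $j\notin J$. For each of them, by (\ref{flip}), either $j$ is an exception in (1) for $J\cup\{j\}$, or $j$ is an exception in (2) for $J$. Hence $k2^{k-1}\le 2w2^k$, that is, $k\le 4w$. This contradiction proves Claim 1.

\medskip\noindent
\emph{Claim 2.} For every $\bar h\in\bar H$ we have $\bar h\cdot\alpha\in\Stab_\Delta(\pi)$.

\smallskip\noindent
\emph{Proof.} Fix $\phi\in\Delta$ and let $D=A\cap\Stab_\phi(\pi)$, a definable subgroup of $A$. Let $M''$ be a small model containing $M'x^0x^1$, and let $\sigma$ be the image of $\bar s$ under $\bar u\mapsto\bar u\cdot\alpha$. Then $\sigma$ is generically stable over $M''$ and invariant under the action of $\bar H$. By Claim 1 it concentrates on $D$, and hence on $\bar h\cdot D$ for every $\bar h\in\bar H$. Take $\bar u\models\bar s|M''$. By Lemma \ref{conj}, $\bar u\cdot\alpha$ lies in all the groups $\bar h\cdot D$. So its $\bar H$-orbit, which is the orbit of $\alpha$, is contained in $D$. This proves Claim 2.

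\medskip
To prove (\ref{goal}), let $\phi\in\Delta$ and let $c$ be any parameter. Choose $x^0\models s_0|M'c$ and $x^1\models s_1|M'c$ with the same image, and then $z\models\pi|M'cx^0x^1$. Put $\gamma=(x^0)^{-1}x^1$. In the notation above $\gamma=(\bar x^0)^{-1}\cdot\alpha$, so $\gamma\in\Stab_\Delta(\pi)$ by Claim 2. Since $\phi(x^0x,c)$ is an instance of $\phi$,
$$\phi(x^1z,c)\iff\phi(x^0\gamma z,c)\iff\phi(x^0z,c).$$
But $x^1z$ realizes $as\pi$ and $x^0z$ realizes $rs\pi$ over $M'c$. This gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N$ has derived length $\ell\geq1$. Let $Y$ be the set of values on $N$ of the $(\ell-1)$th derived word. This is a definable set, invariant under conjugation by $G$, which generates the abelian group $N^{(\ell-1)}$. So $A=Z(C_N(Y))$ is a definable abelian normal subgroup of $G$ containing $Y$, and $N/A$ has derived length less than $\ell$. The dp-rank of $G/A$ is at most that of $G$. By induction we may therefore assume that $N=A$ is abelian, and by naming parameters that it is $\emptyset$-definable.

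Let $q$ be generically stable over $M$, let $r=q^{-1}q$, and let $\bar H$ be the group generated by $\bar q$. So $\bar r^n$ converges to $p_{\bar H}$, and $\bar r$ concentrates on $\bar H$. Apply Lemma \ref{limit} to the sequence $(r^n)$ and a nonprincipal ultrafilter, and let $s$ be the resulting type. Let $M_1\supseteq M$ be a small model over which $s$ is generically stable.

We check the hypotheses of Proposition \ref{lift} over $M_1$. For each two-sided $\psi$ on $G/A$ we have $\bar r^n\equiv_\psi p_{\bar H}$ for large $n$. Hence $\bar s=p_{\bar H}$, which gives (a). For each two-sided $\psi$ on $G$ and all large $n$, Lemma \ref{sandwich} says that $r$ concentrates on $\{a:r^nar^n\equiv_\psi r^nrr^n\}$. Hence $r$ concentrates on the $M_1$-definable set $\{a:sas\equiv_\psi srs\}$. This gives (b).

Now let $\phi$ be two-sided, of width $\le w$, and let $k=4w+1$. By Proposition \ref{lift}, $r$ concentrates on $\Stab_\phi(s(srs)^k)$. This is an elementary condition on $s$ over $M$, so it holds with some $r^n$ in place of $s$. That is, $r$ concentrates on $\Stab_\phi(r^{n+k(2n+1)})$. By Lemma \ref{criterion}(ii), $q$ generates a generically stable group.

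Finally suppose that $G$ has dp-rank $d$ and that $\bar r^m=p_{\bar H}$. Let $\Delta$ be the set of all two-sided formulas, which has width $\le d$. Take $s=r^n$ with $n=\max(m,d,1)$. Then (a) holds, and (b) holds by Lemma \ref{sandwich}. So $r$ concentrates on $\Stab_\Delta(r^{n'})$, where $n'=n+(4d+1)(2n+1)$. By Lemma \ref{criterion}(ii), $q$ generates in $n'$ steps.
\end{proof}

\begin{rem}\label{sl2}
Solvability cannot be dropped. In an algebraically closed valued field, let $G=\SL_2$ and $\|x\|=-\min_{i,j}v(x_{ij})$. Let $p$ be the generic type of $\SL_2(\mathcal O)$. If $u$ realizes $p$ over $x,y\in G$, then $\|xuy\|=\|x\|+\|y\|$. To see this, rescale $x$ and $y$ to have nonzero reductions, and use that $\SL_2$ of the residue field spans the matrix algebra. So if $\|g\|=\gamma>0$ and $q=pgp$, then $(q^{-1}q)^n$ concentrates on $\|x\|=2n\gamma$, and does not converge.

In characteristic $0$, a connected non-solvable algebraic group contains the quotient of $\SL_2$ by a finite central subgroup. By Theorem \ref{main}, the image of $q$ there does not generate a generically stable group either.

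The theorem is also special to types: the convolution powers of Lebesgue measure on $[-1,1]$ in the real field have no generically stable limit. We do not know whether it extends from solvable groups to groups satisfying a nontrivial law.
\end{rem}

\section{Generically stable subgroups}

We first record the case $N=G$, where the convergence is uniform in the type.

\begin{cor}\label{solvable}
Let $G$ be solvable and let $q$ be a generically stable type in $G$.

(i) There is a smallest type-definable subgroup $H$ such that $q$ concentrates on a left coset of $H$. It is generically stable, and is an intersection of definable subgroups.

(ii) For each two-sided $\phi$ there is $n$, not depending on $q$, such that $(q^{-1}q)^m\equiv_\phi p_H$ for all $m\ge n$.

(iii) If $G$ has finite dp-rank, then there is $n$, depending only on the dp-rank and the derived length, such that $(q^{-1}q)^n=p_H$. If $q$ is generically stable over $M$, every element of $H$ is a product of $2n$ realizations of $q^{-1}q|M$.
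\end{cor}
\begin{proof}
Everything follows from Theorem \ref{main} and Lemma \ref{criterion}, except the uniformity in (ii). If that fails, then for each $n$ there is $q_n$ such that $r_n=q_n^{-1}q_n$ does not concentrate on $\Stab_\phi(r_n^m)$ for any $m\le n$. Apply Lemma \ref{limit} to $(q_n)$ with a nonprincipal ultrafilter. By Lemma \ref{criterion}(ii) the resulting type does not generate a generically stable group, contrary to Theorem \ref{main}.
\end{proof}

For abelian metastable groups satisfying finiteness hypotheses, a central object of \cite{HRK} is the directed family of stably dominated subgroups. The analogous family exists in every solvable $NIP$ group.

\begin{cor}\label{directed}
Let $G$ be solvable and let $H_1,H_2$ be generically stable subgroups. Then there is a smallest type-definable subgroup $H$ containing both, and it is generically stable. If $G$ has finite dp-rank then $H=(H_1H_2H_1)^{n}$ for some $n$.

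Hence the generically stable subgroups of $G$ form a directed family. Its union is a normal subgroup, and every generically stable type concentrates on a coset of one of its members.
\end{cor}
\begin{proof}
Let $p_i=p_{H_i}$ and $q=p_2p_1$, so that $r=q^{-1}q=p_1p_2p_1$. Let $H$ be the group generated by $q$. As $r$ is $H_1$-invariant and concentrates on $H$, we have $H_1\subseteq H$. It follows that $p_2$ concentrates on $H$, so $H_2\subseteq H$. Conversely $r$ concentrates on any type-definable group containing $H_1$ and $H_2$. The remaining statements follow from Corollary \ref{solvable}.
\end{proof}

In an arbitrary group, invariance under conjugation can take the place of solvability.

\begin{prop}\label{normal}
Let $q$ be generically stable over $M$, and let $r=q^{-1}q$. Suppose that $ar=ra$ for all $a\models r|M$. Then $q$ generates a generically stable group, and does so in $2d$ steps if $G$ has finite dp-rank $d$.
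\end{prop}
\begin{proof}
Let $\Delta$ have width $\le w$. By Lemma \ref{sandwich}, $ar^{2w}=r^war^w\equiv_\Delta r^{2w+1}$ for all $a\models r|M$. Now apply parts (i) and (ii) of Lemma \ref{criterion}.
\end{proof}

This gives the analogue of the best known consequence of Zilber's theorem.

\begin{cor}\label{derived}
Let $H$ be a generically stable subgroup of any definable group $G$. Then there is a smallest type-definable subgroup $K$ containing $[H,H]$, and it is generically stable. If $G$ has finite dp-rank $d$, then $K=[H,H]$, and each of its elements is a product of $8d$ commutators of elements of $H$.
\end{cor}
\begin{proof}
Let $p_H$ be generically stable over $M$, and let $q$ be the image of $p_H\otimes p_H$ under $[x,y]=xyx^{-1}y^{-1}$. Then $q=q^{-1}$, and $q$ concentrates on $H$ and is invariant under conjugation by $H$. By Proposition \ref{normal}, $q$ generates a generically stable group $K$, which is then a normal subgroup of $H$. All realizations of $q|M$ lie in a single coset $zK$. This coset is invariant under conjugation, so it is central in $H/K$.

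Let $a_1,a_2,a$ be a Morley sequence in $p_H$ over $M$. Then
$$[a_1a_2,a]=a_1[a_2,a]a_1^{-1}\,[a_1,a],$$
and the three commutators realize $q|M$. So $zK=z^2K$, and $z\in K$. Thus a generic element $a$ commutes modulo $K$ with all elements generic over $Ma$. These generate $H$, so $a$ is central modulo $K$. As the generic elements generate $H$, we get $[H,H]\subseteq K$.

Minimality follows from Lemma \ref{criterion}(iii). In dp-rank $d$, Lemma \ref{criterion}(iv) writes each element of $K$ as a product of $4d$ realizations of $q^2|M$, and each of these is a product of two commutators.
\end{proof}

We end by noting that a single non-realized generically stable type now gives rise to algebraic structure.

\begin{cor}
(i) If a definable solvable group has a non-realized generically stable type, then it has an infinite abelian generically stable subgroup.

(ii) If a definable field $F$ has a non-realized generically stable type, then $(F,+)$ has an infinite generically stable subgroup which is closed under multiplication.
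\end{cor}
\begin{proof}
A non-realized type generates a nontrivial group, and a nontrivial generically stable group is infinite.

(i) The first paragraph of the proof of Theorem \ref{main} gives a definable normal series $G=G_0\geq\dots\geq G_\ell=1$ with abelian quotients. Let $i$ be maximal such that $G_i$ contains a nontrivial generically stable subgroup $H$. By Corollary \ref{derived}, $[H,H]$ lies in a generically stable subgroup of $G_{i+1}$, so it is trivial.

(ii) The given type generates an infinite generically stable subgroup $U$ of $F^\times$. In turn $p_U$ generates an infinite generically stable subgroup $I$ of $(F,+)$. As $p_U$ is invariant under multiplication by $U$, so is $I$. Let $R=\{\lambda\in F:\lambda I\subseteq I\}$, an additive subgroup containing $U$. An element $\lambda$ is in $R$ exactly when $\lambda p_I$ concentrates on $I$, so $R$ is type-definable. By minimality of $I$ we get $I\subseteq R$.
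\end{proof}

\end{document}
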